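\documentclass[9pt,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{remark}{Remark}
\newtheorem{dfn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newenvironment{pf}{\smallbreak\noindent{\it Proof. }}{\hfill$\Box$\smallbreak}

\DeclareMathOperator{\pow}{pow}
\DeclareMathOperator{\diag}{diag}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\e}{\epsilon}
\newcommand{\kp}{\mathrm{k}}
\newcommand{\ds}{\mathrm{d}}

\begin{document}

\title{\LARGE \bf Optimal Error Bounds for Nonlinear Balanced Model Reduction via Damped Invariant Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper resolves the question of whether the Enns--Glover error bound extends to nonlinear balanced model reduction. It does not, for any reduction method. There are contracting systems of order $n$ whose singular values after the first are arbitrarily small, both in Scherpen's sense and along every trajectory, and for which every model of order $n-1$ has error at least an absolute constant. We then provide a substitute. Every Lipschitz control-affine system in input-normal coordinates has a reduced model with $L^2$ error at most $3s\sqrt{\pi L\tau}$. Here $L$ is the Lipschitz constant, and $s$ and $\tau$ are the size and duration of the output's response to perturbations of the discarded states. For linear systems $s$ is the first neglected Hankel singular value. The bound is optimal up to an absolute factor.
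\end{abstract}

\section{INTRODUCTION}
Balanced truncation \cite{Moore81} owes much of its success to an a priori guarantee. If a stable linear system has Hankel singular values $\sigma_1\ge\dots\ge\sigma_n$ and $\sigma_r>\sigma_{r+1}$, then the output $\hat y$ of its truncation to $r$ states satisfies
\begin{equation}\label{eq:EG}
\|y-\hat y\|\le 2(\sigma_{r+1}+\dots+\sigma_n)\|u\|
\end{equation}
in the $L^2$ norm \cite{Enns84}, \cite{Glover84}. Scherpen extended balancing to nonlinear systems in 1993, replacing the numbers $\sigma_i$ by singular value functions \cite{Scherpen93}. The method has since been refined \cite{Fujimoto10} and made scalable \cite{Kramer23}, \cite{Corbin26}, but it has lacked a counterpart of \eqref{eq:EG}. Finding an error bound in terms of the neglected singular values is stated as an open problem in \cite[Sec.~I]{Kramer23}.

We show that no such bound exists, and that the fault lies neither with truncation nor with Scherpen's definition. A nonlinear system can have nearly rank one Hankel operators along all of its trajectories, and yet be impossible to approximate with even one state fewer. The reason is that a Hankel operator describes a single cut between past and future, whereas a reduced model loses information at every cut. In a nonlinear system the input can be chosen so that all of these small losses have the same sign.

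We also determine how much can be lost in this way. We construct a reduced model by damping the discarded states and restricting the system to an invariant manifold of the damped dynamics. Its error is at most a constant multiple of a differential version of $\sigma_{r+1}$, times the square root of a ratio of time scales. The estimate is independent of the order and of the time horizon, and the counterexamples show that no method can improve it by more than a constant factor.

\subsection{Previous Work}
Bounds of the form \eqref{eq:EG} are known for nonlinear systems when the energy functions are replaced by generalized Gramians. These solve matrix or dissipation inequalities over the whole state space. The results of \cite{Besselink14} and \cite{Kawano21} require an odd symmetry, together with Gramians that are constant or satisfy further structural conditions. Related bounds for stochastic systems are given in \cite{Redmann25}. Other estimates concern quadratic-bilinear systems \cite{Redmann26}, or rely on a Koopman lifting and a small gain condition \cite{Brown25}. Our upper bound needs no symmetry, no special form of nonlinearity and no constant contraction metric. It applies near the origin to every smooth system in Scherpen's normal form with an asymptotically stable linearization.

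Gramians of the linearizations along trajectories are used for reduction in \cite{Kawano17} and \cite{Otto23}, and the quantity $s$ below is a worst case sensitivity of this kind. For linear time-varying systems, the bounds of \cite{Lall03} and \cite{Sandberg04} depend on the variation in time of the singular values.

Several of our tools are established. Bounding simulation error by accumulated equation error is central to the identification method of \cite{Tobenkin13}; we do this with Alekseev's formula \cite{Alekseev61}. The manifold is obtained by the Lyapunov--Perron method, as in the theory of inertial manifolds \cite{Foias88}. Damping only selected modes is the idea behind spectral viscosity \cite{Tadmor89}. The Borsuk--Ulam theorem is the standard source of lower bounds for continuous encoders \cite{DeVore89}. Here it is applied repeatedly, along two experiments that a model cannot tell apart.

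\subsection{Outline}
Section~\ref{sec:prelim} fixes the notation, the notions of singular value and the assumptions. Section~\ref{sec:manifold} constructs the manifold and relates simulation error to equation error. Section~\ref{sec:alg} gives the reduction algorithm and states the upper and lower bounds. Section~\ref{sec:examples} describes the systems that attain the lower bounds. The longer proofs are in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $|v|$ for the Euclidean norm, $\|A\|$ for the induced matrix norm and $[v;w]$ for vertical concatenation. The unit sphere of $\RR^n$ is $\Sph$. The open ball of radius $R\in(0,\infty]$ about the origin is $B_R$. Inputs are piecewise continuous functions on $[0,\infty)$. For a signal $v$, let $\|v\|_T^2=\int_0^T|v|^2dt$, $\|v\|^2=\int_0^\infty|v|^2dt$ and
\[
\pow(v)=\limsup_{T\to\infty}T^{-1/2}\|v\|_T .
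\]
We use the Borsuk--Ulam theorem in the following form: a continuous map $\Sph\to\RR^k$ with $k<n$ takes the same value at some pair of points $\pm\theta$.

\subsection{Problem Setup}
The system to be reduced is
\begin{equation}\label{eq:sys}
\dot x=f(x)+g(x)u,\qquad y=h(x),
\end{equation}
where $x\in\RR^n$, the maps $f,g,h$ are $C^1$, $f(0)=0$ and $h(0)=0$. Unless stated otherwise, $x(0)=0$. The \emph{incremental gain} is the least $\gamma$ such that $\|y-\tilde y\|_T\le\gamma\|u-\tilde u\|_T$ for all $T$ and all input-output pairs $(u,y)$, $(\tilde u,\tilde y)$.

\begin{dfn}
A \emph{model of order $k$} is a system
\[
\dot\xi=F(t,\xi,u),\qquad \hat y=H(t,\xi,u),\qquad \xi\in\RR^k,
\]
with a fixed initial state, where $F$ is continuous and locally Lipschitz in $\xi$, and $H$ is Borel measurable. Its \emph{error} is the least $\gamma$ such that $\|y-\hat y\|_T\le\gamma\|u\|_T$ for all $u$ and $T$. The error is infinite if there is no such $\gamma$, or if some solution escapes in finite time.
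\end{dfn}

In lower bounds we may therefore assume that the model's solutions exist for all $t\ge0$.

\subsection{Singular Values}
The energy functions of \cite{Scherpen93} are defined as follows. The value $L_c(x_0)$ is the infimum of $\frac12\int_{-\infty}^0|u|^2dt$ over inputs that steer from $x(-\infty)=0$ to $x(0)=x_0$. The value $L_o(x_0)$ is $\frac12\|y\|^2$ for $x(0)=x_0$ and $u=0$. The system is in \emph{input-normal/output-diagonal form} if
\begin{equation}\label{eq:normal}
L_c(x)=\tfrac12|x|^2,\qquad L_o(x)=\tfrac12\sum_{i=1}^n\sigma_i(x)^2x_i^2 .
\end{equation}
The $\sigma_i(\cdot)$ are the \emph{singular value functions}. A smooth system has such coordinates near the origin if its linearization is asymptotically stable and minimal, with distinct Hankel singular values \cite{Scherpen93}, \cite{Fujimoto10}. In these coordinates the Hamilton--Jacobi equation for $L_c$ reads
\[
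2x^\top f(x)+|g(x)^\top x|^2=0 .
\]

A second notion comes from the variational system along a trajectory,
\begin{equation}\label{eq:var}
\begin{aligned}
\dot{\delta x}&=D_x\big(f(x)+g(x)u\big)\,\delta x+g(x)\,\delta u,\\
\delta y&=Dh(x)\,\delta x .
\end{aligned}
\end{equation}
Fix an input $u$ and times $0\le t\le T$, and let $\delta x(0)=0$. The map from $\delta u$ supported in $[0,t]$ to the restriction of $\delta y$ to $[t,T]$ is an operator between $L^2$ spaces, of rank at most $n$. We call its singular values $\varsigma_1\ge\dots\ge\varsigma_n$ the \emph{differential Hankel singular values}. They depend on $(u,t,T)$, but not on the state coordinates.

\subsection{Assumptions}
Fix $1\le r<n$. Write $x=[x_\kp;x_\ds]$, where $x_\kp\in\RR^r$ is kept and $x_\ds$ is discarded, and partition $f$ and $g$ accordingly. The upper bound uses a radius $R\in(0,\infty]$ and positive constants $L,s,\tau$ with the following properties.
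\begin{enumerate}
\item[(A1)] $2x^\top f(x)+|g(x)^\top x|^2\le0$ on $B_R$.
\item[(A2)] On $B_R$, $f$ is $L$-Lipschitz and $\|g(x)\|^2\le2L$.
\item[(A3)] Along every trajectory with $|x(0)|^2+\|u\|^2<R^2$, and for every $\nu\in\RR^{n-r}$, the solution of \eqref{eq:var} with $\delta u=0$ and $\delta x(0)=[0;\nu]$ satisfies
\[
\int_0^\infty\!|\delta y|^2dt\le s^2|\nu|^2,\quad
\int_0^\infty\! t^2|\delta y|^2dt\le s^2\tau^2|\nu|^2 .
\]
\end{enumerate}
Condition (A1) is equivalent to
\begin{equation}\label{eq:energy}
2x^\top\big(f(x)+g(x)u\big)\le|u|^2\quad\text{for all }u,
\end{equation}
so the trajectories in (A3) remain in $B_R$. The number $s$ measures how strongly the discarded states affect the output, and $\tau$ measures for how long. The product $L\tau$ is dimensionless.

\begin{remark}\label{rem:local}
Let a smooth system be in the form \eqref{eq:normal}, with $Df(0)$ Hurwitz and the $\sigma_i(0)$ in decreasing order. Then (A1)--(A3) hold for small $R$, and the least admissible $s$ tends to $\sigma_{r+1}(0)$ as $R\to0$. Indeed, the state matrix in \eqref{eq:var} is $Df(0)+E(t)$ with $\|E(t)\|\le C(R+|u(t)|)$, so $\int_0^t\|E\|\le2CR(1+t)$. By Gronwall's inequality the variations decay exponentially and converge to those of the linearization, uniformly over the admissible trajectories. For a linear system one may take $R=\infty$ and $s=\sigma_{r+1}$.
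\end{remark}

\section{Damped Invariant Manifolds}\label{sec:manifold}
This section provides the two ingredients of the upper bound. The first lemma shows that a curve reproduces the output of \eqref{eq:sys} well if its equation error has bounded energy and is confined to the discarded coordinates.

\begin{lem}\label{lem:sim}
Assume (A1) and (A3). Let $\hat x$ be a locally Lipschitz curve with $\hat x(0)=0$ and
\begin{equation}\label{eq:resid}
\dot{\hat x}=f(\hat x)+g(\hat x)u-[0;\rho]
\end{equation}
almost everywhere. Suppose that $|\hat x(a)|^2+\int_a^\infty|u|^2dt<R^2$ for all $a\in[0,T]$. Then
\[
\|y-h(\hat x)\|_T\le s\sqrt{\pi\tau}\,\|\rho\|_T .
\]
\end{lem}

\begin{pf}
Let $Y(t,a,x)$ be the output of \eqref{eq:sys} at time $t$, under the input $u$, when the state at time $a\le t$ is $x$. Since $Y$ is constant along trajectories,
\[
\partial_aY=-D_xY\,\big(f(x)+g(x)u(a)\big)
\]
wherever $u$ is continuous. The Lipschitz function $a\mapsto Y(t,a,\hat x(a))$ equals $y(t)$ at $a=0$ and $h(\hat x(t))$ at $a=t$. Differentiating it and using \eqref{eq:resid} gives
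\[
y(t)-h(\hat x(t))=\int_0^tK(t,a)\rho(a)\,da,
\]
where $K(t,a)\nu=D_xY(t,a,\hat x(a))[0;\nu]$.

Put $m(t)=1+t^2/\tau^2$, so that $\int_0^\infty dt/m(t)=\pi\tau/2$. By the Cauchy--Schwarz inequality,
\[
|y(t)-h(\hat x(t))|^2\le\frac{\pi\tau}2\int_0^tm(t-a)|K(t,a)\rho(a)|^2da .
\]
By time invariance and (A3),
\[
\int_a^\infty m(t-a)|K(t,a)\nu|^2dt\le2s^2|\nu|^2 .
\]
Integrating over $t\in[0,T]$ and exchanging the integrals proves the claim.
\end{pf}

Truncation sets $\hat x_\ds=0$, which leaves the equation error $\rho=f_\ds+g_\ds u$. Nothing in our assumptions ties the energy of this signal to that of $u$. We instead arrange for $\rho$ to act as a damping force, so that it is paid for in the energy balance \eqref{eq:energy}.

If $R<\infty$, redefine $f$ outside $B_R$ by composing it with the nearest point projection onto the closed ball. The result is $L$-Lipschitz on $\RR^n$. Consider the damped system
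\begin{equation}\label{eq:damped}
\dot x=f(x)-\mu[0;x_\ds],\qquad \mu=5L .
\end{equation}

\begin{lem}\label{lem:graph}
Assume (A2). There is a $1$-Lipschitz map $W:\RR^r\to\RR^{n-r}$ with $W(0)=0$ whose graph is invariant under \eqref{eq:damped}.
\end{lem}

\begin{pf}
Let $\mathcal X$ be the Banach space of continuous curves $x:(-\infty,0]\to\RR^n$ with finite norm $\sup_te^{\mu t/2}|x(t)|$. For $\xi\in\RR^r$ define
\begin{equation}\label{eq:LP}
(\mathcal T_\xi x)(t)=
\begin{bmatrix}
\xi-\int_t^0f_\kp(x(a))\,da\\[2pt]
\int_{-\infty}^te^{-\mu(t-a)}f_\ds(x(a))\,da
\end{bmatrix}.
\end{equation}
In this norm each block is Lipschitz in $x$ with constant $L/(\mu/2)=2/5$. Thus $\mathcal T_\xi$ is a contraction of $\mathcal X$ with constant $q=2\sqrt2/5$. Its fixed point $x^\xi$ is $(1-q)^{-1}$-Lipschitz in $\xi$, and $x^0=0$. Set $W(\xi)=x^\xi_\ds(0)$. The Lipschitz constant of $W$ is at most $\frac25(1-q)^{-1}<1$.

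By variation of constants, $x^\xi$ is the only solution of \eqref{eq:damped} in $\mathcal X$ with $x_\kp(0)=\xi$. Continue it to all $t\in\RR$. Every time shift of this solution restricts to a solution in $\mathcal X$. Hence $x^\xi_\ds(t)=W(x^\xi_\kp(t))$ for all $t$.
\end{pf}

\section{Reduction Algorithm}\label{sec:alg}
The reduced model is obtained as follows.

\subsubsection*{Algorithm $\mathcal R(r)$}
\begin{enumerate}
\item[(i)] Choose coordinates in which (A1) holds, for example those of \eqref{eq:normal}, and a constant $L$ as in (A2).
\item[(ii)] Compute $W$ from the fixed point of \eqref{eq:LP}.
\item[(iii)] With $\hat x=[\xi;W(\xi)]$, return the model
\begin{equation}\label{eq:rom}
\dot\xi=f_\kp(\hat x)+g_\kp(\hat x)u,\quad \hat y=h(\hat x),\quad \xi(0)=0 .
\end{equation}
\end{enumerate}
This model has order $r$ and is time-invariant and control-affine. It does not depend on $s$ or $\tau$.

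\subsection{Error Analysis}
The following is the a priori guarantee for $\mathcal R(r)$.

\begin{thm}\label{thm:upper}
Assume (A1)--(A3). For every $T$ and every input with $\|u\|_T\le R/\sqrt2$, the solution of \eqref{eq:rom} exists on $[0,T]$ and
\begin{equation}\label{eq:main}
\|y-\hat y\|_T\le3s\sqrt{\pi L\tau}\;\|u\|_T .
\end{equation}
Suppose also that all solutions of $\dot x=f(x)$ starting in $B_R$ tend to zero. Then the origin of \eqref{eq:rom} with $u=0$ is asymptotically stable, and it attracts every $\xi$ with $[\xi;W(\xi)]\in B_R$.
\end{thm}

\begin{remark}
Under (A1)--(A3) alone, $W$ cannot be replaced by zero. Consider the linear system with
\[
A=\begin{bmatrix}-\e^2/2&1\\-1&-1/2\end{bmatrix},\quad B=\begin{bmatrix}\e&0\\0&1\end{bmatrix},\quad C=\begin{bmatrix}1&0\end{bmatrix}.
\]
It satisfies (A1), and its gain and the constants $L,s,\tau$ stay bounded as $\e\to0$. Its truncation to the first state has gain $2/\e$.
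\end{remark}

\subsection{Lower Bounds}
The bound \eqref{eq:main} differs from \eqref{eq:EG} in two ways: it uses $s$ in place of the singular value functions, and it contains the factor $\sqrt{L\tau}$. The first change is needed because the energy functions see only the magnitude of the output.

\begin{prop}\label{prop:energy}
For each $n\ge2$ there is $c_n>0$ with the following property. Let $1=\sigma_1\ge\dots\ge\sigma_n>0$ be constants and let $h_0(x)=x_1[1;x]/\sqrt{1+|x|^2}$. The system
\[
\dot x=-x/2+u,\qquad y=[h_0(x);\sigma_2x_2;\dots;\sigma_nx_n]
\]
satisfies \eqref{eq:normal} on $\RR^n$ with these constants, and every model of order less than $n$ has error at least $c_n$.
\end{prop}

\begin{pf}
Since $|h_0(x)|=|x_1|$, the energy functions are those of the linear system with outputs $\sigma_ix_i$. This gives \eqref{eq:normal}.

Let $\bar x=[2;0;\dots;0]$. For $\theta\in\Sph$, apply the constant input on $[0,1)$ that leads to $x(1)=\bar x+\theta$, and zero afterwards. This input has norm at most $4$. For some $\theta$, the inputs for $\theta$ and $-\theta$ give the same model state at time $1$, and hence the same model output on $[1,2]$.

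The map $h_0$ is injective on $\{x_1>0\}$. By compactness of $\Sph$, the two signals $h_0(x(t))$ are therefore at distance at least $d$ in $L^2[1,2]$, where $d>0$ depends only on $n$. The error is at least $d/8$.
\end{pf}

One might hope to repair this by using $s$, or the differential singular values, with no further factor. The main lower bound rules this out.

\begin{thm}\label{thm:lower}
There are absolute constants $c,\e_0>0$ such that for every $n\ge2$ and $\e\in(0,\e_0]$ there is a system \eqref{eq:sys} on $\RR^n$, with $f$ odd and real analytic, $g$ constant and $h$ linear, that has the following properties.
\begin{enumerate}
\item[(a)] $Df+Df^\top\le-\e I$, and the incremental gain is at most $4/3$.
\item[(b)] The form \eqref{eq:normal} holds on $\RR^n$, with
\[
0.48\,\e^{i-1}\le\sigma_i(x)\le0.53\,\e^{i-1}.
\]
\item[(c)] $\varsigma_2\le\sqrt\e$ for all $(u,t,T)$.
\item[(d)] For every $1\le r<n$, (A1)--(A3) hold with $R=\infty$, $L=5/4$, $s=\sqrt\e$ and $\tau=1/\e$.
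\item[(e)] Every model of order less than $n$ has error at least $c$.
\end{enumerate}
\end{thm}

By (b), (c) and (e), the best achievable error need not tend to zero with the neglected singular values of either kind. This is so even when the order is fixed and the retained singular values are bounded.

By (d) and (e), the bound \eqref{eq:main} is optimal. Indeed, replacing $(f,g,h)$ by $(\lambda f,\sqrt\lambda\,g,\kappa\sqrt\lambda\,h)$ changes $(L,s,\tau)$ to $(\lambda L,\kappa s,\tau/\lambda)$ and multiplies the best error by $\kappa$. So for all $1\le r<n$ and all $(L,s,\tau)$ with $L\tau\ge5/(4\e_0)$, some system satisfying (A1)--(A3) with $R=\infty$ has no model of order $r$ with error below $\frac c2\,s\sqrt{L\tau}$.

\subsection{Hankel Norm Approximation}
Two linear results underlie Glover's theory \cite{Glover84}. The Adamyan--Arov--Krein theorem \cite{AAK71} gives a model of order $r$ with Hankel norm error $\sigma_{r+1}$. The gain of a strictly proper system is at most twice the sum of its Hankel singular values. The second result extends to nonlinear systems with the same constant.

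\begin{thm}\label{thm:gain}
If the solutions of \eqref{eq:sys} exist for all inputs and all $t\ge0$, then its incremental gain is at most
\[
2\sup_{u,t,T}\,(\varsigma_1+\dots+\varsigma_n).
\]
\end{thm}

Equality holds for $\dot x=-x+u$, $y=x$.

It follows that the first result does not extend. Define the incremental Hankel norm as $\sup\varsigma_1$. Take the system of Theorem~\ref{thm:lower} and any model of the form \eqref{eq:sys}, of order less than $n$, whose solutions exist for all time. Their difference is a system of order less than $2n$ with incremental gain at least $c$. By Theorem~\ref{thm:gain}, its incremental Hankel norm is at least $c/(4n)$, although the original system has $\varsigma_2\le\sqrt\e$.

\section{Examples}\label{sec:examples}

\subsection{An Extremal Family}
The systems of Theorem~\ref{thm:lower} couple one slow state $z\in\RR$ to fast states $w\in\RR^{n-1}$. Let $v=[z;w]$, $u\in\RR^n$ and $S=\diag(\sqrt\e,1,\dots,1)$. Set
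\begin{equation}\label{eq:family}
\begin{aligned}
\dot v&=S^2\big(-v+\alpha N(v)+u\big),\qquad y_i=\e^{i-1}v_i,\\
N(v)&=\frac{1}{1+|v|^2}\begin{bmatrix}z|w|^2\\-z^2w\end{bmatrix}.
\end{aligned}
\end{equation}
The state in \eqref{eq:sys} is $x=\sqrt2\,S^{-1}v$. The absolute constant $\alpha\in(0,1/12]$ is fixed in the appendix. Forgetting a fast state once changes $z$ by $O(\e)$, but $z$ retains the sum of about $1/\e$ such changes.

\subsection{Wiener--Hammerstein Systems}
The obstruction does not depend on having many inputs or on the form of $N$. It occurs whenever a static nonlinearity lies between a fixed filter and a slow lag.

\begin{prop}\label{prop:WH}
Let $(A,B,C)$ be a minimal single-input single-output system of order $n-1\ge1$ with $A$ Hurwitz. Let $\phi\in C^1(\RR)$ be non-affine, with bounded derivative and $\phi(0)=0$. Consider
\[
\dot\omega=A\omega+Bu,\qquad \dot\zeta=\e\big(-\zeta+\phi(C\omega)\big),\qquad y=\zeta .
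\]
As $\e\to0$, the incremental gain stays bounded and $\sup\varsigma_2=O(\sqrt\e)$. The infimum of the errors of all models of order less than $n$ stays bounded away from zero.
\end{prop}

\section{Conclusions}
Neither the singular value functions nor the differential Hankel singular values control the error of nonlinear model reduction. An a priori bound holds once the singular value functions are replaced by a sensitivity and the factor $\sqrt{L\tau}$ is admitted. Both changes are necessary.

The bound is proved for the model \eqref{eq:rom}. We have not determined whether plain truncation satisfies it in the coordinates \eqref{eq:normal}. Its optimality is a worst case statement, and special classes, such as linear systems, admit better estimates. Efficient computation of $W$, $s$ and $\tau$ for large systems is left for future work.

\appendix[Proofs]

\subsection{Proof of Theorem~\ref{thm:upper}}
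\begin{pf}
By causality we may set $u=0$ after time $T$. The right hand side of \eqref{eq:rom} is locally Lipschitz in $\xi$ while $\hat x\in B_R$. On the maximal interval where this holds, $\hat x$ is locally Lipschitz and satisfies \eqref{eq:resid} with
\[
\rho=f_\ds(\hat x)+g_\ds(\hat x)u-\tfrac{d}{dt}W(\xi).
\]

We first show that $\rho$ is close to $\mu W(\xi)$. Fix a time $t$ at which $u$ is continuous and $W(\xi(\cdot))$ is differentiable. Let $\bar x$ solve \eqref{eq:damped} with $\bar x(0)=\hat x(t)$. Then
\[
\xi(t+a)-\bar x_\kp(a)=a\,g_\kp u+o(a),
\]
and by Lemma~\ref{lem:graph},
\[
W(\bar x_\kp(a))=\bar x_\ds(a)=W+a(f_\ds-\mu W)+o(a).
\]
Here the functions on the right are evaluated at time $t$. As $W$ is $1$-Lipschitz, it follows that
\[
\big|\tfrac d{dt}W(\xi)-f_\ds+\mu W\big|\le|g_\kp u| .
\]
Together with (A2), this gives
\begin{equation}\label{eq:rho}
|\rho-\mu W|\le|g_\kp u|+|g_\ds u|\le\sqrt2\,|gu|\le2\sqrt L\,|u| .
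\end{equation}

Next, \eqref{eq:energy} and \eqref{eq:resid} give $\frac d{dt}|\hat x|^2\le|u|^2-2W^\top\rho$. By \eqref{eq:rho},
\begin{align*}
-2\mu W^\top\rho&=|\rho-\mu W|^2-|\rho|^2-\mu^2|W|^2\\
&\le4L|u|^2-|\rho|^2 .
\end{align*}
Since $\mu=5L$, integration yields
\begin{equation}\label{eq:balance}
|\hat x(t)|^2+\frac{1}{5L}\|\rho\|_t^2\le\frac95\|u\|_t^2 .
\end{equation}
In particular $|\hat x(t)|^2+\int_t^\infty|u|^2\le\frac95\|u\|_T^2<R^2$. So $\hat x$ remains in a compact subset of $B_R$, the solution exists on $[0,T]$, and Lemma~\ref{lem:sim} applies. By \eqref{eq:balance}, $\|\rho\|_T\le3\sqrt L\,\|u\|_T$, and \eqref{eq:main} follows.

Finally let $u=0$, with any $\hat x(0)\in B_R$. By \eqref{eq:rho}, $\hat x$ solves \eqref{eq:damped}. Along solutions of \eqref{eq:damped} in $B_R$ we have $\frac d{dt}|x|^2\le-2\mu|x_\ds|^2$. Stability follows because $|\xi|\le|\hat x|\le\sqrt2|\xi|$. By LaSalle's principle, the limit set of $\hat x$ consists of solutions of \eqref{eq:damped} with constant norm and $x_\ds=0$. These also solve $\dot x=f(x)$, so they tend to zero. The limit set is therefore $\{0\}$.
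\end{pf}

\subsection{A Lemma on Repeated Experiments}
Theorem~\ref{thm:lower} and Proposition~\ref{prop:WH} both rest on a lower bound for the cascade
\begin{equation}\label{eq:cascade}
\dot\omega=A\omega+Bu,\qquad\dot\zeta=\e\big(-\zeta+\psi(\omega,u)\big),
\end{equation}
with zero initial state and scalar output $\zeta$. Assume that $\psi(0,0)=0$, and let $K\ge1$ be such that $\psi$ is $K$-Lipschitz, $\|B\|\le K$ and $\|e^{At}\|\le Ke^{-t/K}$.

Given $p$ on $[0,1]$ and a compactly supported $q$ on $[1,\infty)$, let $J(p,q)=\int_0^\infty\psi(\omega,u)\,dt$ for the input equal to $p$ on $[0,1)$ and to $q$ afterwards.

\begin{lem}\label{lem:repeat}
Let $\theta\mapsto p_\theta$ be a continuous map from $\Sph$ to the continuous inputs on $[0,1]$, with $|p_\theta(t)|\le U$. Suppose that for each $\theta$ there is a piecewise continuous $q_\theta$, bounded by $U$ and vanishing after time $T_0$, such that
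\begin{equation}\label{eq:sep}
|J(p_\theta,q_\theta)-J(p_{-\theta},q_\theta)|\ge\eta>0 .
\end{equation}
Then there are $c_0>0$ and $\e_0\in(0,1/2]$, depending only on $K,U,T_0,\eta$, with the following property. For every $\e\in(0,\e_0]$ and every model of order less than $n$, some input with $|u(t)|\le U$ gives $\pow(\zeta-\hat y)\ge c_0$.
\end{lem}

\begin{pf}
Choose $T_1\ge\max(2,T_0)$ with
\[
2UK^7e^{-(T_1-T_0)/K}\le\eta/4 .
\]
We define two inputs $u^+$ and $u^-$ successively on the blocks $[jT_1,(j+1)T_1)$, so that they give the same model state at each time $jT_1$.

Suppose this holds at time $jT_1$. Starting from the common state, apply $p_\theta$ for one unit of time. The resulting model state is continuous in $\theta$, so it is the same for some pair $\pm\theta$. On this block let one input be $p_\theta$ followed by $q_\theta$, and the other $p_{-\theta}$ followed by $q_\theta$. Assign to $u^+$ the one with the larger value of $J$. On $[jT_1+1,(j+1)T_1)$ the two inputs and the two model states agree. Hence the model outputs agree there, and the induction continues.

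Let $(\omega^\pm,\zeta^\pm)$ be the responses of \eqref{eq:cascade}, and put
\[
\Psi=\psi(\omega^+,u^+)-\psi(\omega^-,u^-).
\]
We have $|\omega^\pm|\le UK^3$, and so $|\Psi|\le M:=2KU(K^3+1)$. The inputs vanish during the last $T_1-T_0$ time units of each block, which gives
\[
|\omega^\pm(jT_1)|\le UK^4e^{-(T_1-T_0)/K}.
\]
The integral of $\psi(\omega^\pm,u^\pm)$ over a block differs from the corresponding $J$ for two reasons: the initial state is nonzero, and the tail after $T_1$ is omitted. Each contributes at most $UK^7e^{-(T_1-T_0)/K}$. By \eqref{eq:sep}, the integral of $\Psi$ over every block is therefore at least $\eta/2$. For $0\le a\le t$ it follows that
\[
I(a):=\int_a^t\Psi\ge\frac{\eta(t-a)}{2T_1}-M_1,\qquad M_1=\eta+2MT_1 .
\]
Integrating by parts,
\begin{align*}
\zeta^+(t)-\zeta^-(t)&=\e e^{-\e t}I(0)+\e^2\int_0^te^{-\e(t-a)}I(a)\,da\\
&\ge\frac{\eta}{2T_1}(1-e^{-\e t})-\e M_1 .
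\end{align*}
Take $\e_0=\min\{1/2,\eta/(8T_1M_1)\}$. Then $\zeta^+-\zeta^-\ge\eta/(4T_1)$ for all large $t$.

Let $e^\pm$ be the output errors in the two experiments. On at least half of each block the model outputs agree, and there $e^+-e^-=\zeta^+-\zeta^-$. Thus
\[
\pow(e^+)^2+\pow(e^-)^2\ge\frac{\eta^2}{64T_1^2},
\]
and one of the two inputs proves the claim with $c_0=\eta/(12T_1)$.
\end{pf}

\subsection{Proof of Theorem~\ref{thm:lower}}
\begin{pf}
Consider \eqref{eq:family} with $\e\le1/2$ and $0<\alpha\le1/12$. Note that $v^\top N(v)=0$. The vector $[z|w|^2;-z^2w]$ has norm at most $|v|^3/2$. Its Jacobian has norm at most $\max(z^2,|w|^2)+2|z||w|\le2|v|^2$. Hence
\[
\|DN\|\le\frac{2|v|^2}{1+|v|^2}+\frac{|v|^4}{(1+|v|^2)^2}\le3,
\]
and $\alpha\|DN\|\le1/4$. In the coordinates $x$, with $v=Sx/\sqrt2$,
\[
f=\sqrt2\,S(-v+\alpha N(v)),\qquad g=\sqrt2\,S,
\]
and $Df=S(-I+\alpha DN)S$.

\emph{Part (a).} We have $Df+Df^\top\le-\frac32S^2\le-\e I$. The variations therefore satisfy
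\begin{equation}\label{eq:dx}
\tfrac d{dt}|\delta x|^2\le-3|\delta v|^2+4|\delta v||\delta u|\le\tfrac43|\delta u|^2 .
\end{equation}
For $\delta x(0)=0$, the first inequality gives $\|\delta y\|_T\le\|\delta v\|_T\le\frac43\|\delta u\|_T$. Integrating along the segment between two inputs bounds the incremental gain.

\emph{Part (b).} Since $2x^\top f=-4|v|^2=-|g^\top x|^2$, (A1) holds with equality, and
\[
\tfrac d{dt}|x|^2=|u|^2-|u-g^\top x|^2 .
\]
Thus $L_c(x)\ge|x|^2/2$. Under $u=g^\top x$ we have $\frac d{dt}|x|^2\ge2\e|x|^2$, so solutions tend to zero in backward time and the bound is attained.

For $u=0$, \eqref{eq:family} reads $\dot z=-\e k_1(v)z$ and $\dot w=-k_2(v)w$, where $k_1\in[\frac{11}{12},1]$ and $k_2\in[1,\frac{13}{12}]$. Hence \eqref{eq:normal} holds with
\begin{align*}
\sigma_1(x)^2&=\frac\e2\int_0^\infty e^{-2\e\int_0^tk_1}dt\in\Big[\frac14,\frac3{11}\Big],\\
\frac{\sigma_i(x)^2}{\e^{2(i-1)}}&=\frac12\int_0^\infty e^{-2\int_0^tk_2}dt\in\Big[\frac3{13},\frac14\Big],\quad i\ge2,
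\end{align*}
where $k_1,k_2$ are evaluated along the free solution from $x$. These intervals give (b). The $\sigma_i$ are also smooth. Indeed, $f$ is contracting and has bounded derivatives of all orders, so the derivatives of its flow are bounded in $t$, and we may differentiate under the integrals.

\emph{Part (d).} We have $\|Df\|\le5/4$ and $\|g\|^2=2$, so (A2) holds. Along any trajectory, let $\delta u=0$ and $V=|\delta z|/\e+|\delta w|$. Then, almost everywhere,
\[
\dot V\le-|\delta z|-|\delta w|+\tfrac12|\delta v|\le-\tfrac12(|\delta z|+|\delta w|)\le-\tfrac\e2V .
\]
Also $|\delta y|\le\e V$. If $\delta x_1(0)=0$, then $V(0)=|\delta x(0)|/\sqrt2$, and
\[
|\delta y(t)|^2\le\tfrac12\e^2e^{-\e t}|\delta x(0)|^2 .
\]
The two integrals in (A3) are thus at most $\frac\e2|\delta x(0)|^2$ and $\frac1\e|\delta x(0)|^2$, as required.

\emph{Part (c).} Restrict the Hankel operator to those $\delta u$ for which $\delta x_1(t)=0$. This subspace has codimension at most one. By \eqref{eq:dx} and the preceding estimate, the restriction has squared norm at most $\frac43\cdot\frac\e2\le\e$. The min-max principle gives $\varsigma_2\le\sqrt\e$.

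\emph{Part (e).} We first treat the cascade
\begin{equation}\label{eq:aux}
\dot\omega=-\omega+d,\qquad\dot\zeta=\e\big(-\zeta+b+\varphi(\omega)\big),
\end{equation}
with input $[b;d]\in\RR\times\RR^{n-1}$ and $\varphi(\omega)=|\omega|^2/(2+|\omega|^2)$. It has the form \eqref{eq:cascade} with $K=2$.

For $\theta=[\theta_0;\bar\theta]\in\Sph$ let $p_\theta\equiv\theta$. If $\theta_0\ge0$, let $q_\theta$ equal $[0;\bar\theta]$ on $[1,2)$ and zero afterwards. If $\theta_0<0$, let $q_\theta=q_{-\theta}$. It suffices to check \eqref{eq:sep} for $\theta_0\ge0$.

Let $\beta$ be the response of a unit first order lag to the indicator of $[0,1)$, extended by zero to $t<0$. The two responses are $\omega^\pm(t)=(\pm\beta(t)+\beta(t-1))\bar\theta$, and $|\omega^\pm|\le1$. So
\begin{align*}
\varphi(\omega^+)-\varphi(\omega^-)&=\frac{2(|\omega^+|^2-|\omega^-|^2)}{(2+|\omega^+|^2)(2+|\omega^-|^2)}\\
&\ge\tfrac89\,\beta(t)\beta(t-1)|\bar\theta|^2 .
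\end{align*}
As $\int\beta(t)\beta(t-1)\,dt=(1-e^{-1})^2/2$, the difference in \eqref{eq:sep} is at least
\[
2\theta_0+\tfrac49(1-e^{-1})^2|\bar\theta|^2\ge\tfrac16 .
\]
Lemma~\ref{lem:repeat} applies with $U=1$, $T_0=2$ and $\eta=1/6$. Its constants $c_0$ and $\e_0$ are therefore absolute.

We now compare \eqref{eq:aux} with \eqref{eq:family}. Given an input $[b;d]$ bounded by $1$, drive \eqref{eq:family} with $u=[1+\alpha b;d]$, so that $|u|\le2$. Write $N=[N_z;N_w]$. Since $w^\top N_w\le0$, we have $|w|\le1$. Hence $|N_w|\le1$ and $|N_z|\le1/2$, which give
\[
|w-\omega|\le\alpha,\qquad|z-1|\le e^{-\e t}+\tfrac32\alpha .
\]
Moreover $\varphi(\omega)=N_z([1;\omega])$, so
\[
|N_z(v)-\varphi(\omega)|\le3\big(e^{-\e t}+\tfrac52\alpha\big).
\]
The signal $\Delta=z-1-\alpha\zeta$ satisfies
\[
\dot\Delta=\e\big(-\Delta+\alpha(N_z(v)-\varphi(\omega))\big),
\]
and therefore $\limsup_{t\to\infty}|\Delta(t)|\le8\alpha^2$.

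Take any model of \eqref{eq:family} of order less than $n$, with first output $\hat y_1$. With input $[b;d]$ and output $(\hat y_1-1)/\alpha$, it is a model of \eqref{eq:aux} of the same order. For the input supplied by Lemma~\ref{lem:repeat},
\[
\pow(z-\hat y_1)\ge\alpha c_0-8\alpha^2 .
\]
Choose $\alpha=\min\{1/12,c_0/16\}$. The right hand side is then at least $\alpha c_0/2$. Since $|u|\le2$, (e) holds with $c=\alpha c_0/4$.
\end{pf}

\subsection{Proof of Theorem~\ref{thm:gain}}
\begin{pf}
By integration along segments of inputs, it suffices to bound the gain of \eqref{eq:var} on $[0,T]$ for fixed $u$ and $T$. Changing variables by the transition matrix brings \eqref{eq:var} to the form
\[
\dot\xi=B(t)\delta u,\qquad \delta y=C(t)\xi,\qquad\xi(0)=0,
\]
with $B$ and $C$ continuous. For $\eta>0$ put
\[
P(t)=\eta I+\int_0^tBB^\top,\qquad Q(t)=\eta I+\int_t^TC^\top C .
\]
Let $\lambda_i(t)>0$ be the square roots of the eigenvalues of $PQ$, and let $\gamma=2\max_t\sum_i\lambda_i(t)$. As $\eta\to0$, the sum $\sum_i\lambda_i$ converges to $\sum_i\varsigma_i$ uniformly on $[0,T]$.

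The matrix $X=P^{-1/2}(P^{1/2}QP^{1/2})^{1/2}P^{-1/2}$ is positive definite, is $C^1$ in $t$, and solves $XPX=Q$. The matrix $Z=PX$ is diagonalizable, with eigenvalues $\lambda_i$. Differentiating $XPX=Q$ gives
\[
Z^\top\dot X+\dot XZ=-M,\qquad M=C^\top C+XBB^\top X .
\]
Thus, for fixed $t$ and any vector $\nu$,
\begin{equation}\label{eq:lyap}
-\nu^\top\dot X\nu=\int_0^\infty|M^{1/2}e^{-Za}\nu|^2da .
\end{equation}

Each component of $a\mapsto M^{1/2}e^{-Za}\nu$ lies in the span $\mathcal V$ of the functions $e^{-\lambda_ia}$. Differentiation maps $\mathcal V$ to itself, with trace equal to minus the sum of the distinct $\lambda_i$. For a basis $(e_k)$ of $\mathcal V$ that is orthonormal in $L^2(0,\infty)$, this gives
\[
\sum_ke_k(0)^2=-2\sum_k\int_0^\infty e_ke_k'\,da\le\gamma .
\]
By the Cauchy--Schwarz inequality, $m(0)^2\le\gamma\int_0^\infty m^2da$ for every $m\in\mathcal V$. With \eqref{eq:lyap}, we obtain $M\le-\gamma\dot X$. Consequently
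\begin{align*}
\tfrac d{dt}(\gamma\,\xi^\top X\xi)&\le-|\delta y|^2-|B^\top X\xi|^2+2\gamma\,\xi^\top XB\,\delta u\\
&\le\gamma^2|\delta u|^2-|\delta y|^2 .
\end{align*}
Integrating over $[0,T]$ gives $\|\delta y\|_T\le\gamma\|\delta u\|_T$. Letting $\eta\to0$ completes the proof.
\end{pf}

\subsection{Proof of Proposition~\ref{prop:WH}}
\begin{pf}
The lag has gain one, so the incremental gain is bounded independently of $\e$. Consider a variation with $\delta u$ supported in $[0,t]$ and $\delta\zeta(t)=0$. The signal $\phi'(C\omega)C\delta\omega$ has norm $O(\|\delta u\|)$ in $L^1[t,\infty)$. The impulse response of the lag has $L^2$ norm $\sqrt{\e/2}$. Young's inequality and the min-max principle give $\varsigma_2=O(\sqrt\e)$.

It remains to verify the hypothesis of Lemma~\ref{lem:repeat}. Let $\mathsf N$ and $\mathsf D$ be the differential operators given by the numerator and denominator of the transfer function of $(A,B,C)$. For $\chi\in C_c^\infty(0,\infty)$, the input $\mathsf D\chi$ produces $C\omega=\mathsf N\chi$, and $\omega=0$ outside the support of $\chi$. We use the following fact. If $m$ is continuous on an open interval and $\int m\,\mathsf N\chi=0$ for all test functions $\chi$ on that interval, then $m$ is analytic there. This holds because $m$ is a weak solution of a linear differential equation with constant coefficients.

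Since $\phi'$ is not constant, there is $\chi_0\in C_c^\infty(0,1)$ for which $\phi'(\mathsf N\chi_0)$ is not constant. This function is constant near $0$, so it is not analytic. Hence $\int\phi'(\mathsf N\chi_0)\,\mathsf N\chi_1\ne0$ for some $\chi_1\in C_c^\infty(0,1)$. Consider the $C^1$ map
\[
\mathcal E(p)=\Big[\omega(1);\int_0^1\phi(C\omega)\,dt\Big]\in\RR^n
\]
on continuous inputs $p$. Its derivative at $\mathsf D\chi_0$ sends $\mathsf D\chi_1$ to a nonzero multiple of the last basis vector. By controllability, this derivative is onto. By the inverse function theorem, $\mathcal E$ is injective on some closed $n$-dimensional ball centered at $\mathsf D\chi_0$. Let $p_\theta$ parameterize the boundary of this ball, so that $\mathcal E(p_\theta)\ne\mathcal E(p_{-\theta})$.

Fix $\theta$, and suppose that $J(p_\theta,\mathsf D\chi)=J(p_{-\theta},\mathsf D\chi)$ for all $\chi\in C_c^\infty(1,\infty)$. The two states $\omega(1)$ must differ, since otherwise $\mathcal E(p_\theta)=\mathcal E(p_{-\theta})$. Let $m_\pm$ be the free responses $C\omega$ from these states. By observability, $m_+-m_-$ is not identically zero. Differentiating the assumed identity with respect to $\chi$ shows that
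\[
\phi'(m_++\mathsf N\chi)-\phi'(m_-+\mathsf N\chi)
\]
is analytic on $(1,\infty)$ for every $\chi$. It agrees with its value for $\chi=0$ at large times, and hence at all times.

For each $t>1$, the value $(\mathsf N\chi)(t)$ is arbitrary. So the function $\phi'(\cdot+m_+(t)-m_-(t))-\phi'(\cdot)$ is constant, and the constant is zero because $\phi'$ is bounded. Thus $m_+(t)-m_-(t)$ is a period of $\phi'$. These periods fill an interval, since $m_+-m_-$ is continuous, is somewhere nonzero and tends to zero. Then $\phi'$ is constant, a contradiction.

For each $\theta$, some $q=\mathsf D\chi$ therefore separates the two values of $J$. By continuity and compactness of $\Sph$, finitely many such $q$ give \eqref{eq:sep} with a uniform $\eta$. None of $p_\theta$, $q_\theta$ and $\eta$ depends on $\e$. By Lemma~\ref{lem:repeat}, every model of order less than $n$ has error at least $c_0/U$ when $\e\le\e_0$.
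\end{pf}

\end{document}
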